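# Sequential Consistency of Data-Independent Protocols: Decidable for Two Locations, Undecidable for Three

Claude

*Autonomous unpublished manuscript*

**Abstract.** A shared-memory protocol is sequentially consistent if each of its traces can be explained by an interleaving of the processors on a single memory. This property is undecidable for finite-state protocols, but the known proofs use protocols that inspect or invent data values. Real protocols are *data-independent*: they only store and forward values. Bingham, Condon, and Hu conjectured in 2003 that decidability returns once a read cannot obtain its value from a future write, which data independence rules out. We refute this conjecture. Sequential consistency is undecidable for data-independent protocols with two processors, three memory locations, and two values. We also show that it is decidable for data-independent protocols with two locations, any number of processors, and unboundedly many values. This determines the decidability of the problem for every number of processors and locations. Both proofs treat an interleaving as a movement of pointers, following a recent approach of Beutner and Finkbeiner to asynchronous hyperproperties.

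## 1 Introduction

In 1979, Lamport [16] defined *sequential consistency* (SC), the standard correctness condition for shared memory. A trace is SC if its events can be reordered, keeping the order on each processor, so that every read returns the value most recently written to its location. For example, suppose that $x$ and $y$ are initially $0$. One processor writes $1$ to $x$ and then reads $y$, while another writes $1$ to $y$ and then reads $x$. A protocol that answers both reads with $0$ violates SC.

Alur, McMillan, and Peled [2] proved that it is undecidable whether all traces of a finite-state protocol are SC. Their result concerns arbitrary automata over memory events, most of which do not behave like a memory.

**Data Independence.** A cache protocol moves values between registers, and its control does not depend on those values. This property, due to Wolper [20], often simplifies verification. Causal consistency, for instance, is undecidable in general but decidable for data-independent implementations [7]. For SC, the known algorithms need a further assumption, such as a known order of the writes [19] or a bound on the reordering [5, 6, 10].

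**Decisive Sequential Consistency.** Bingham, Condon, and Hu [5] identified two unnatural features of the formulation in [2]. The set of traces need not be prefix-closed, and a read may inherit its value from a write that has not yet happened. They called the condition obtained by excluding these features *decisive sequential consistency* (DSC) and conjectured that it is decidable. Bingham [4] later showed that prefix closure alone does not suffice, that verifying DSC is PSPACE-hard, and that data-independent SC protocols are DSC. To the best of our knowledge, the decidability of DSC, and of SC under data independence, has remained open.

**Pointers and Maximal Progress.** We approach these questions with an idea from the verification of asynchronous hyperproperties. Beutner and Finkbeiner [3] let a refuter produce several traces, while a verifier aligns them by advancing or stuttering one pointer per trace. They show that if safe pointer moves can always be combined, the verifier has a canonical strategy: make as much progress as possible.

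SC has the same shape. The protocol produces one sequence of events per processor, and a witness aligns these sequences. With two locations, we recover a canonical alignment by maximal progress after a bounded number of initial choices. With three locations, safe moves can exclude each other, and we use the resulting choices to test two words for inequality.

**Structure and Contributions.** Section 2 illustrates the constructions, and Sections 3 and 4 fix the model. We then prove that **(1)** SC and DSC are undecidable for data-independent protocols with two processors and three locations (Section 5), and **(2)** both are decidable for data-independent protocols with two locations (Section 6).

## 2 Overview

In a data-independent protocol, each read has a definite source write. From a write until its last read, no other write to the same location may be scheduled. A location therefore behaves like a lock.

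**Three Locations.** A processor can move from location $x$ to location $y$ by writing $y$ and then reading its own old value of $x$. It thereby takes the new lock before it releases the old one. Let two processors walk up and down the natural numbers in this way. At height $h$, the first holds location $h \bmod 3$. At height $g$, the second holds location $(g+2) \bmod 3$. Starting from $(0,0)$, they avoid a collision exactly as long as $h-g\in\{0,1\}$. Up to height $3$, the safe pairs form a path:

$$(0,0)-(1,0)-(1,1)-(2,1)-(2,2)-(3,2)-(3,3). \tag{1}$$

Suppose that in $(1,0)$ the first walk is about to descend and the second is about to climb. Either move is safe, but the two together are not, so the verifier must choose. In particular, a peak of height $1$ in the second walk can be skipped, or it can be matched with a peak of height $2$ in the first. The latter choice shifts the alignment of all later peaks. We encode two words so that a mismatch permits this shift, and so that equal words lead to a deadlock.

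**Two Locations.** Now let one processor perform $k$ writes, moving back and forth between $x$ and $y$ as above and starting with $x$. A second processor reads the first of these values, performs $m$ writes to $y,x,y,\dots$, and reads the last of the $k$ values. Each of its writes must wait until the first processor has released that location. The trace is thus SC exactly if $m\le k$.

We show that this example is typical. Each strongly connected part of a consistent trace has a single chain of overlapping locks, which we call its *spine*. Every event receives a pointer into the spine, and it is always safe to schedule the event as early as possible. A violation then amounts to a comparison of two counts.

## 3 Preliminaries

**Traces.** Fix processors $1,\dots,n$ and a finite set $X$ of locations. Values are natural numbers, and every location initially holds $0$. A *trace* is a finite sequence of writes $W(p,x,v)$ and reads $R(p,x,v)$, where $p$ is a processor, $x\in X$, and $v\in\mathbb N$.

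A trace is *serial* if every read returns the value of the last preceding write to its location, or $0$ if there is none. The read *inherits* from that write. A trace is *SC* if it has a serial reordering that preserves the order on each processor. It is *DSC* if the reordering can be chosen so that no read inherits from a write that follows it in the original trace.

**Logic with Cardinalities.** We use monadic second-order logic (MSO) over finite words. Recall that the transitive closure of an MSO-definable binary relation is MSO-definable. The following fact is a consequence of the theorems of Büchi [9] and Parikh [17]; see [15].

**Fact 1.** *Let $\varphi(Z_1,\dots,Z_t)$ be an MSO formula and $\psi$ a Boolean combination of linear inequalities with integer coefficients. It is decidable whether some word and some sets $Z_1,\dots,Z_t$ of its positions satisfy both $\varphi$ and $\psi(|Z_1|,\dots,|Z_t|)$.*

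**Post's Correspondence Problem.** An instance of PCP is a finite list of pairs $(u_i,v_i)$ of words over $\{0,1\}$. A solution is a nonempty sequence $i_1,\dots,i_t$ with $u_{i_1}\cdots u_{i_t}=v_{i_1}\cdots v_{i_t}$. Solvability is undecidable [18], and indeed $\Sigma^0_1$-complete.

## 4 Data-Independent Protocols

**Syntax.** A *protocol* is a finite automaton with finitely many registers, all initially $0$. Each transition carries one of three instructions:

- $\mathsf{write}(p,x,r)$ accepts an arbitrary value $v$, stores it in register $r$, and emits $W(p,x,v)$;
- $\mathsf{read}(p,x,r)$ emits $R(p,x,v)$, where $v$ is the content of $r$;
- $r:=r'$ copies a register and emits nothing.

**Semantics.** A *run* is any finite sequence of consecutive transitions from the initial state. Choosing a value for each write turns a run into a trace. A protocol is SC (or DSC) if all its traces are. If values are restricted to a finite set, the traces form a prefix-closed regular language, that is, a finite-state protocol in the sense of [5].

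**Theorem 2.** *Fix the number $n\geq1$ of processors and the set $X$ of locations. Whether a given protocol is SC is decidable if $n=1$ or $|X|\le2$, and is $\Pi^0_1$-complete otherwise. The same holds for DSC.*

We first remove the values from the problem.

**Clusters.** Prefix a run with one *initial write* per location, performed by an additional processor $0$. The *events* of the run are these initial writes and its read and write transitions. The *source* of a read is found by following its register back through the copy instructions. If this leads to no write instruction, the source is the initial write of the read's location. A run is *well-typed* if every read has the same location as its source.

The *causal order* $<$ is the transitive closure of three kinds of pairs: an event precedes the later events of its processor, a source precedes its reads, and initial writes precede all non-initial events. All these pairs follow the order of the run, so $<$ is a strict partial order.

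In a well-typed run, a *cluster* consists of a write and all reads that have it as their source. Given a linear order on events, the *span* of a cluster is the interval from its first to its last event. A *serialization* of a set $S$ of clusters is a linear order on the events of $S$ that extends $<$ and gives disjoint spans to distinct clusters of the same location. A run is *serializable* if it is well-typed and the set of all its clusters has a serialization.

**Lemma 3.** *For a run, the following are equivalent: (a) it is serializable; (b) all its traces are DSC; (c) all its traces are SC. Moreover, prefixes of serializable runs are serializable.*

*Proof.* In a serialization, the last write to a read's location before that read is its source, since any write in between would lie in the span of the source's cluster. Sources precede their reads in the run. Deleting the initial writes thus proves (b) from (a). Clearly, (b) implies (c).

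Assume (c), and give the non-initial writes distinct nonzero values. Take a serial reordering and prepend the initial writes. Each read must inherit from its source. Hence the run is well-typed, the order extends $<$, and the events of each location occur cluster by cluster. This proves (a).

Finally, a serialization restricted to the events of a prefix is a serialization of that prefix. ∎

## 5 Undecidability for Three Locations

**Theorem 4.** *From a PCP instance, one can compute a protocol with two processors and three locations such that:*

1. *if the instance has no solution, then all traces are DSC;*
2. *if it has a solution, then some trace with values in $\{0,1\}$ is not SC.*

The locations are $0,1,2$. The protocol has a register $r_{p,x}$ for each processor $p\in\{1,2\}$ and each location $x$, and it never copies. In other words, each processor works on a private cache.

### 5.1 Walks and Pointers

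A *walk* is a sequence $\pi(0),\dots,\pi(N)$ of natural numbers, called *heights*, with $N\ge1$, $\pi(0)=0$, and $|\pi(t)-\pi(t-1)|=1$ for $1\le t\le N$. Put

$$\ell_1(h)=h \bmod 3,\qquad \ell_2(g)=(g+2)\bmod 3.$$

Processor $p$ *executes* a step from height $h$ to height $h'$ by the two instructions

$$\mathsf{write}(p,x',r_{p,x'});\ \ \mathsf{read}(p,x,r_{p,x}),\qquad\text{where } x=\ell_p(h),\ x'=\ell_p(h').$$

Since $x\ne x'$, the source of this read is the write of the processor's previous step. In the first step, it is an initial write.

An *alignment* of walks $\pi_1,\pi_2$ is a sequence of pointer pairs $(\mu_1,\mu_2)$ that starts at $(0,0)$, increments one pointer at a time, and always satisfies

$$\pi_1(\mu_1)-\pi_2(\mu_2)\in\{0,1\}.$$

It is *winning* if one of the pointers reaches the end of its walk, at which point the alignment stops.

**Lemma 5.** *A run in which processors $1$ and $2$ execute $\pi_1$ and $\pi_2$ is serializable if and only if the two walks have a winning alignment.*

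*Proof.* Given a winning alignment, list the initial writes, then the steps in the order of the alignment, and then the remaining steps of the unfinished walk. Keep the two events of each step together. During the alignment, the processors are always at different locations. Afterwards, only one processor acts. Hence neither processor writes to a location between a read of that location by the other processor and the source of that read. This order is a serialization.

Conversely, go through a serialization and increment $\mu_p$ at each write of processor $p\in\{1,2\}$, until one pointer reaches its end. Consider any of these writes, and let $q$ be the other processor. The write that established $q$'s current position, possibly an initial write, has already occurred. Its read is still to come, because it follows $q$'s next write. The write under consideration thus lies in the span of that cluster and must have a different location.

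Therefore $\pi_1(\mu_1)-\pi_2(\mu_2)\not\equiv2 \pmod 3$ throughout. This difference starts at $0$ and changes by $1$ in each step, so it stays in $\{0,1\}$. ∎

### 5.2 Testing Words for Inequality

A *peak* of height $c\ge1$ is the walk $0,1,\dots,c,\dots,1,0$. We read a word over $\{1,2,3\}$ as a succession of peaks. Define morphisms $\alpha$ and $\beta$ by

$$\alpha(0)=323,\quad \alpha(1)=332,\qquad \beta(0)=2212,\quad \beta(1)=2122.$$

**Lemma 6.** *For $u,v\in\{0,1\}^*$, the walks $\pi_1=\alpha(u)\,2$ and $\pi_2=\beta(v)\,3$ have a winning alignment if and only if $u\ne v$.*

*Proof.* Call a peak of $\pi_2$ *high* if its height is at least $2$. Then $\pi_1$ has $3|u|+1$ peaks and $\pi_2$ has $3|v|+1$ high peaks. Call $i$ a *switch* if the $i$th peak of $\pi_1$ has height $2$ and the $i$th high peak of $\pi_2$ directly follows a peak of height $1$. By inspection of $\alpha$ and $\beta$, words of equal length have a switch exactly if they differ.

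*Suppose that $u\neq v$.* By moving along (1) from $(0,0)$ to $(a,b)$ and back, we can match a peak $a$ of $\pi_1$ with a peak $b$ of $\pi_2$ whenever

$$(a,b)\in\{(2,1),(2,2),(3,2),(3,3)\}.$$

If $b$ is directly preceded by a peak of height $1$, we can skip that peak by inserting the detour $(1,0),(1,1),(1,0)$. There are three cases.

- If $|u|<|v|$, match the $i$th peak of $\pi_1$ with the $i$th high peak of $\pi_2$. All high peaks used have height $2$, and $\pi_1$ finishes.
- If $|u|>|v|$, do the same until $\pi_2$ finishes. Its last peak meets the first peak of a block $\alpha(0)$ or $\alpha(1)$, and both have height $3$.
- If $|u|=|v|$, take a switch $i$. Match the first $i-1$ peaks as before, and match peak $i$ with the peak of height $1$. Then match peaks $i+1,\dots,3|u|+1$ with the high peaks $i,\dots,3|u|$, which have height $2$. Again $\pi_1$ finishes.

*Suppose that $u=v$*, and assume that there is a winning alignment. Write $(h,g)$ for the current heights. At its end, one height is $0$, so $g=0$ and $h\le1$.

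The *summit* of a peak of $\pi_1$ is the time interval in which the first pointer is in that peak and $h\ge2$. By the preceding observation, every summit and every peak of $\pi_2$ that the alignment enters is also completed. During the summit of peak $i$ we have $g\ge1$, so the second pointer stays within one peak $f(i)$ of $\pi_2$. The map $f$ has three properties.

1. It is strictly increasing. Between two summits, $h=0$ at some time, and then $g=0$.
2. If peak $i$ has height $3$, then $f(i)$ is high, because $h=3$ forces $g\ge2$.
3. Every high peak that is entered equals $f(i)$ for a peak $i$ of at least the same height, because $h\ge g\ge2$ at its top.

We claim that $f(i)$, whenever defined, is the $i$th high peak. Assume this for all smaller indices. By properties 1 and 3, $f(i)$ is either the $i$th high peak or a peak of height $1$ directly before it. In the latter case, peak $i$ has height $2$ by property 2. Then $i$ is a switch, which contradicts $u=v$.

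The last peak of $\pi_2$ is entered. This is clear if $\pi_2$ finishes, and it follows from the claim if $\pi_1$ finishes. By property 3 and the claim, peak $3|u|+1$ of $\pi_1$ must then have height $3$. But its height is $2$. ∎

### 5.3 The Reduction

*Proof of Theorem 4.* The protocol repeats the following one or more times: it chooses an index $i$, lets processor $1$ execute $\alpha(u_i)$, and lets processor $2$ execute $\beta(v_i)$. It then lets processor $1$ execute a peak of height $2$ and processor $2$ a peak of height $3$, and stops. Each part is a fixed instruction sequence, so finite control suffices. Every run is a prefix of a complete run.

By Lemmas 5 and 6, a complete run is serializable exactly if its index sequence is not a solution. If there is no solution, all traces are therefore DSC by Lemma 3.

Otherwise, take the complete run of a solution. At locations $0$ and $1$, let processor $1$ always write $0$ and processor $2$ always write $1$. At location $2$, exchange these values. The only reads of initial values are by processor $1$ at location $0$ and by processor $2$ at location $2$. Hence every read returns a value that the other processor never writes to that location. In a serial reordering, every read would thus inherit from its source, and the run would be serializable. So this trace is not SC. ∎

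Restricting the protocol to the values $0$ and $1$ refutes the conjecture of [5].

**Corollary 7.** *DSC is undecidable for prefix-closed finite-state protocols, even with two processors, three locations, and two values.*

Some formulations forbid writing the initial value. In that case, the same proof works if processor $p$ always writes the value $p$.

## 6 Decidability for Two Locations

**Theorem 8.** *It is decidable whether a protocol with two locations is SC. The number of processors may be part of the input.*

We characterize the runs that are not serializable and then apply Fact 1. In Sections 6.1–6.3, we fix a well-typed run with two locations.

### 6.1 The Cluster Graph

The *cluster graph* has an edge $C\to C'$ if $C\ne C'$ and $e<e'$ for some $e\in C$ and $e'\in C'$. A *component* is a strongly connected component of this graph. The run is serializable exactly if each component has a serialization: we can restrict a serialization to a component, and we can concatenate serializations of the components in topological order.

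The run is *coherent* if no cycle of the graph consists of clusters of a single location. Serializable runs are coherent, because an edge between clusters of one location fixes the order of their spans.

### 6.2 Spines and Pointer Assignments

A *spine* of a component $S$ is a simple path $M_k\to\cdots\to M_1$ in $S$, with $k\ge1$, whose locations alternate. The other clusters of $S$ are *side clusters*. Accordingly, we speak of *spine events* and *side events*. Let $x_h$ be the location of $M_1$ for odd $h$ and the other location for even $h$.

Let $\sqsubseteq$ be the least preorder on the events of $S$ that contains $<$ and relates any two events of the same side cluster.

**Definition 9.** A *pointer assignment* for a spine gives each event $e$ of $S$ a *slot* $\mu(e)\in\mathbb N$ such that:

1. $e\sqsubseteq e'$ implies $\mu(e)\le\mu(e')$;
2. $\mu(e)\in\{2i-1,\,2i,\,2i+1\}$ for $e\in M_i$;
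3. every side event $e$ has a slot $2h$ such that $x_h$ differs from the location of $e$. △

Intuitively, slot $2i$ is the period in which $M_i$ is the only open cluster of the spine. In slot $2i+1$, both $M_i$ and $M_{i+1}$ are open. The next two lemmas are proved in Appendix A.

**Lemma 10 (Soundness).** *If the run is coherent and some spine of $S$ has a pointer assignment, then $S$ has a serialization.*

**Lemma 11 (Completeness).** *Suppose that a serialization of a component $S$ has its first event in cluster $F$ and its last event in cluster $L$. Then there is exactly one simple path from $L$ to $F$. This path is a spine, and it has a pointer assignment.*

### 6.3 Maximal Progress

The pointwise minimum of two pointer assignments is again a pointer assignment. This is the counterpart of the closure of safe progress sets under union in [3], and it suggests placing every event in its earliest possible slot. We now compute that slot.

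A *chain* is a sequence $a\sqsubseteq d_1\sqsubseteq\cdots\sqsubseteq d_m$, with $m\ge0$, where $a\in M_i$ is a spine event and $d_1,\dots,d_m$ are side events with alternating locations. Put $\varepsilon=1$ if $m\ge1$ and $d_1$ has location $x_i$, and $\varepsilon=0$ otherwise. The *value* of the chain is

$$2i-1\quad\text{if } m=0,\qquad\qquad 2(i+\varepsilon+m-1)\quad\text{if } m\ge1.$$

The chain *reaches* $e$ if its last element is $\sqsubseteq e$. An *overflow* is a chain that reaches an event of some $M_j$ and has value greater than $2j+1$. For every $m\geq 0$, this inequality is equivalent to

$$i+\varepsilon+m\ \ge\ j+2. \tag{2}$$

**Lemma 12.** *A spine has a pointer assignment if and only if it has no overflow.*

*Proof.* Let $\mu$ be a pointer assignment and consider a chain. We have $\mu(a)\ge2i-1$. If $m\ge1$, condition 3 gives $\mu(d_1)\ge2(i+\varepsilon)$. Consecutive side events of the chain have different locations, so they have different even slots. Hence $\mu(e)$ is at least the value of every chain that reaches $e$. By condition 2, there is no overflow.

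Conversely, suppose that there is no overflow. By strong connectivity, every side cluster has a path from the spine and a path to the spine whose inner vertices are side clusters. Thus every event lies between two spine events with respect to $\sqsubseteq$. It follows that every event $e$ is reached by some chain, and that all such chains have value at most $2k+1$. Let $\mu(e)$ be the largest of these values.

Condition 1 holds by transitivity. For $e\in M_j$, the chain consisting of $e$ alone gives $\mu(e)\ge2j-1$, and the absence of overflows gives $\mu(e)\le2j+1$.

For a side event $e$, take a chain of largest value that reaches $e$. Then $m\ge1$ and $d_m$ has the location of $e$, since otherwise appending $e$ would increase the value. The location of $d_1$ differs from $x_{i+\varepsilon}$. By alternation, the location of $d_m$ differs from $x_{i+\varepsilon+m-1}$. This is condition 3. ∎

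### 6.4 The Decision Procedure

A *route* is a simple path in the cluster graph with no edge from one of its vertices to a vertex two or more steps later. Every shortest path is a route. A route is *bad* if its locations do not alternate, or if it is a spine with an overflow.

For a processor $p\in\{0,\dots,n\}$ with events in a component $S$, let $F_p$ and $L_p$ be the clusters of its first and last event in $S$.

**Proposition 13.** *A well-typed coherent run is not serializable if and only if it has a component $S$ with the following property: for all processors $p,q$ with events in $S$, there is a bad route from $L_q$ to $F_p$.*

*Proof.* If the run is not serializable, some component $S$ has no serialization. By Lemmas 10 and 12, every route in $S$ is bad. The required routes exist by strong connectivity.

If the run is serializable, take a serialization of any component $S$. Let $p$ and $q$ be the processors of its first and last event. These events lie in $F_p$ and $L_q$. By Lemmas 11 and 12, the only simple path from $L_q$ to $F_p$ is a spine without overflow. ∎

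The condition in Proposition 13 involves at most $(n+1)^2$ routes, however long the run is. Each route needs at most one instance of inequality (2), and all other requirements are expressible in MSO. Theorem 8 therefore follows from Fact 1. Appendix B gives the encoding.

*Proof of Theorem 2.* By Lemma 3, SC and DSC coincide for protocols, and both state that all runs are serializable. This is a $\Pi^0_1$ condition. Theorem 4 gives hardness for $n\ge2$ and $|X|\ge3$, and Theorem 8 gives decidability for $|X|\le2$. In both cases, surplus processors and locations remain unused.

For $n=1$, the causal order is linear. A run is then serializable exactly if the source of each read is the last preceding write to its location. This is MSO-definable (Appendix B), so Fact 1 applies. ∎

## 7 Related Work

**Verification of Sequential Consistency.** The closest results are the undecidability theorems of Alur et al. [2] and Bingham [4], neither of which covers data-independent protocols or DSC. Qadeer [19] verifies data-independent protocols when the order of the writes to each location is given. Condon and Hu [10] use witnesses of bounded bandwidth. Bingham et al. [5, 6] summarize a reordering by a *view window* with one pointer per processor, and they decide DSC for each fixed window bound. By Corollary 7, no sufficient bound can be computed from the protocol. Theorem 8 needs neither a write order nor a window bound.

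**Other Consistency Problems.** Bouajjani et al. [7] show that data independence makes causal consistency decidable, and Abdulla et al. [1] verify register machines against release-acquire semantics. Theorem 4 shows that such results do not extend to SC. Gibbons and Korach [12] study the consistency of a single trace, including the case of known sources. Grouping a write with its reads is standard in that setting.

**Asynchronous Hyperproperties.** From Beutner and Finkbeiner [3] we take the representation of an alignment by pointers and the principle that combinable safe moves yield a canonical alignment. They do not consider memory consistency, and our proofs do not invoke their theorems. Their game has windows of bounded size, whereas we measure unbounded distances along the spine by counting.

**Locks and Walks.** Kahlon, Ivančić, and Gupta [14] use overlapping locks to force two threads to synchronize, and Kahlon [13] studies the role of lock chains. Scheduling two walks on a graph without collision is the clairvoyant demon problem [11]. Our peaks are inspired by the one-dimensional curves that Buchin, Ophelders, and Speckmann [8] use in lower bounds for the Fréchet distance.

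## 8 Conclusion and Future Work

Neither data independence nor the exclusion of reads from the future makes sequential consistency decidable. For data-independent protocols with at least two processors, the boundary lies between two and three locations.

We have not determined the complexity of the two-location problem. Also, the protocols of [2, 5], like ours, may restrict the order in which requests are served. It would be interesting to know whether undecidability persists for protocols that can serve every request from every reachable state.

## References

1. P. A. Abdulla, E. Anastasiadi, M. F. Atig, S. Grahn. Verification of the release-acquire semantics. 2025.
2. R. Alur, K. McMillan, D. Peled. Model-checking of correctness conditions for concurrent objects. *Information and Computation* 160, 2000.
3. R. Beutner, B. Finkbeiner. Verifying asynchronous hyperproperties in reactive systems. *PACMPL* 9 (OOPSLA2), Article 352, 2025.
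4. J. Bingham. *Model Checking Sequential Consistency and Parameterized Protocols.* PhD thesis, University of British Columbia, 2005.
5. J. Bingham, A. Condon, A. J. Hu. Toward a decidable notion of sequential consistency. SPAA 2003.
6. J. Bingham, A. Condon, A. J. Hu, S. Qadeer, Z. Zhang. Automatic verification of sequential consistency for unbounded addresses and data values. CAV 2004.
7. A. Bouajjani, C. Enea, R. Guerraoui, J. Hamza. On verifying causal consistency. POPL 2017.
8. K. Buchin, T. Ophelders, B. Speckmann. SETH says: Weak Fréchet distance is faster, but only if it is continuous and in one dimension. SODA 2019.
9. J. R. Büchi. Weak second-order arithmetic and finite automata. *Z. Math. Logik Grundlagen Math.* 6, 1960.
10. A. Condon, A. J. Hu. Automatable verification of sequential consistency. SPAA 2001.
11. D. Coppersmith, P. Tetali, P. Winkler. Collisions among random walks on a graph. *SIAM J. Discrete Math.* 6, 1993.
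12. P. B. Gibbons, E. Korach. Testing shared memories. *SIAM J. Comput.* 26, 1997.
13. V. Kahlon. Boundedness vs. unboundedness of lock chains. LICS 2009.
14. V. Kahlon, F. Ivančić, A. Gupta. Reasoning about threads communicating via locks. CAV 2005.
15. F. Klaedtke, H. Rueß. Monadic second-order logics with cardinalities. ICALP 2003.
16. L. Lamport. How to make a multiprocessor computer that correctly executes multiprocess programs. *IEEE Trans. Computers* C-28, 1979.
17. R. Parikh. On context-free languages. *J. ACM* 13, 1966.
18. E. Post. A variant of a recursively unsolvable problem. *Bull. Amer. Math. Soc.* 52, 1946.
19. S. Qadeer. Verifying sequential consistency on shared-memory multiprocessors by model checking. *IEEE Trans. Parallel Distrib. Syst.* 14, 2003.
20. P. Wolper. Expressing interesting properties of programs in propositional temporal logic. POPL 1986.

## A Soundness and Completeness of Pointer Assignments

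*Proof of Lemma 10.* List the events by increasing slot. An odd slot contains only spine events, which we list in any order that extends $<$.

An even slot $2h$ can contain events of $M_h$ and entire side clusters. These side clusters all have the same location. By coherence, we can enumerate them as $D_1,\dots,D_t$ so that all edges between them go forward. Define the *rank* of an event $e$ in this slot as the least $s$ such that $e\le d$ for some $d\in D_s$, or as $t+1$ if there is no such $s$. Rank is monotone along $<$, and all events of $D_s$ have rank exactly $s$. List the slot by increasing rank, breaking ties in accordance with $<$.

The resulting order extends $<$. Distinct side clusters have disjoint spans, because they differ in slot or in rank. The cluster $M_i$ lies within the slots $2i-1$ to $2i+1$. Any other cluster of location $x_i$ is either some $M_j$ with $|i-j|\ge2$ or a side cluster in a slot $2h$ with $h\ne i$. In both cases, it lies entirely before or entirely after these three slots. ∎

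*Proof of Lemma 11.* Let $M_1,\dots,M_k$ be the clusters whose spans are maximal under inclusion, ordered by their first events. They are then also ordered by their last events, and $M_1=F$ and $M_k=L$. Every span is contained in one of these maximal spans.

Suppose that $M_i$ ends before $M_{i+1}$ begins. Then every cluster lies entirely on one side of this gap, and no edge leads from the later side to the earlier one. This contradicts strong connectivity. Hence the spans of $M_i$ and $M_{i+1}$ intersect. Their locations therefore differ, and $M_i$ ends before $M_{i+2}$ begins, since these two have the same location.

Give slot $2i+1$ to the events in the spans of both $M_i$ and $M_{i+1}$. Give slot $2i$ to the events in the span of $M_i$ and in no other maximal span. Slots do not decrease along the serialization, and the events of $M_i$ have slots in $\{2i-1,2i,2i+1\}$.

An event in slot $2i+1$ shares its location with $M_i$ or $M_{i+1}$ and lies in the span of that cluster, so it belongs to that cluster. Now let $D$ be a cluster other than $M_1,\dots,M_k$, with its span inside that of $M_i$. Its location differs from that of $M_i$, and none of its events has an odd slot. So all its events have slot $2i$. The three conditions of Definition 9 follow.

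It remains to identify the path. Give *index* $i$ to $M_i$ and to the clusters whose spans it contains. Consider an edge from a cluster of index $j$ to one of index $i<j$, witnessed by $e<e'$. Then

$$2j-1\le\mu(e)\le\mu(e')\le2i+1.$$

Thus $j=i+1$ and both slots are odd, so the edge is $M_{i+1}\to M_i$.

A path from $M_k$ to $M_1$ exists by strong connectivity, and every such path stays in $S$. It must descend from index $k$ to index $1$, so it uses every edge $M_{i+1}\to M_i$. A simple path leaves each vertex at most once and therefore equals $M_k\to\cdots\to M_1$. ∎

## B Encoding the Violations

*Proof of Theorem 8.* By Lemma 3, we must decide whether some run is not serializable. View a run as a word over the transitions of the protocol, preceded by one letter per initial write. These words form a regular language.

*Sources and clusters.* Following a value through the registers is reachability in a graph whose vertices are pairs of a position and a register, and whose edges are determined by the letters. Using one set variable per register, this is MSO-definable. Hence so are the source relation, well-typedness, and $<$. This part holds for any number of locations. We represent a cluster by its write. The cluster graph, its components, coherence, and the clusters $F_p$ and $L_p$ are then MSO-definable as well. By Fact 1, we can first test whether some run is ill-typed or incoherent. If none is, it remains to express the condition of Proposition 13.

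*Routes.* A set $U$ of clusters is the vertex set of a route from $L$ to $F$ exactly if it is inclusion-minimal among the sets that contain a path from $L$ to $F$. Indeed, a path inside a route can advance by at most one vertex at a time. Conversely, a shortest path inside a minimal set is a route that uses the whole set.

On this route, $C$ precedes or equals $C'$ exactly if every path from $L$ to $C'$ inside $U$ visits $C$. So the route and its order are MSO-definable from $U$. The same then holds for the alternation of its locations, the side events, and $\sqsubseteq$.

*Overflows.* Call a spine *degenerate* if two side events of different locations are $\sqsubseteq$-equivalent. This is an MSO condition. Both events lie between spine events, so alternating between them gives chains of unbounded value that reach the spine. A degenerate spine thus has an overflow.

For a spine that is not degenerate, the side events of a chain are pairwise inequivalent. Indeed, if $d_s$ and $d_t$ were equivalent with $s<t$, then so would be $d_s$ and $d_{s+1}$. A chain is therefore determined by $a$ and the set $D=\{d_1,\dots,d_m\}$, and MSO can state that they form a chain reaching a spine event $b$. For $a\in M_i$ and $b\in M_j$, MSO can also define:

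- the set $I$ of the writes of $M_1,\dots,M_i$;
- the set $J$ of the writes of $M_1,\dots,M_j$;
- the set $E$, equal to $\{a\}$ if $\varepsilon=1$ and empty otherwise.

Inequality (2) now reads $|I|+|E|+|D|\ge|J|+2$.

*The final test.* For each set $T\subseteq\{0,\dots,n\}^2$, write an MSO formula with free variables $I_{pq},J_{pq},E_{pq},D_{pq}$ for $(p,q)\in T$. It asserts that there is a component $S$ such that:

- for each $(p,q)\in T$, both processors have events in $S$, and the four sets arise as above from a chain for a nondegenerate spine that is a route from $L_q$ to $F_p$;
- for each $(p,q)\notin T$, one of the processors has no event in $S$, or some route from $L_q$ to $F_p$ does not alternate or is degenerate.

Add the constraint $|I_{pq}|+|E_{pq}|+|D_{pq}|\ge|J_{pq}|+2$ for every $(p,q)\in T$. By Proposition 13, some run is not serializable exactly if one of these finitely many instances of Fact 1 is satisfiable. ∎
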